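# On the two-loop Kähler potential in five-dimensional brane-world supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the effective Kähler potential of 5d supergravity on $S^1/Z_2$ with brane matter from one loop to two. We first obtain the one-loop result for an arbitrary local supersymmetric brane action. The known cubic discrepancy between the on-shell and off-shell formulations turns out to be a brane Weyl-squared coupling. This coupling runs, and the bulk supergravity multiplet contributes $c=11/12$ to its beta function on each brane. In flat space, with canonical brane matter, the running fixes the two-loop Kähler potential to all orders in the brane fields, in terms of one renormalization-group invariant scale. In warped space we obtain the two-loop logarithm and the full contribution of brane matter loops at the origin of field space.

## 1 Introduction

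Gravity can transmit supersymmetry breaking in a flavor-blind way if the hidden and observable sectors sit at opposite ends of a fifth dimension [1]. Locality then forbids contact terms between the sectors at tree level. Supergravity loops generate them, and they can be read off from the Kähler potential of the 4d theory.

The one-loop Kähler potential was found in refs. [2–4] for a flat bulk and in ref. [5] for a warped one. Ref. [6] later included bulk matter with a general prepotential. Falkowski [7] performed the calculation with an on-shell Noether action. His result differs from the off-shell one at third order in the brane sources, and he traced this to the freedom in resolving a thin brane. To our knowledge, all existing results for this system stop at one loop.

In this paper we go to the next order. For the flat Noether action with $N_\chi$ canonical chiral multiplets and $N_V$ vector multiplets on the two branes, we find

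$$
\Omega=-3M^3t+\frac{\zeta(3)}{4\pi^2t^2}+\frac{\zeta(5)\,(44+N_\chi+3N_V)}{16\pi^4M^3t^5}\,\log(\Lambda t), \tag{1}
$$

$$
t=T+\bar T-\frac{|Q_0|^2+|Q_\pi|^2}{3M^3}.
$$

Here $M$ is the 5d Planck mass, $T$ is the radion, $Q_{0,\pi}$ are the brane fields, and the Kähler potential is proportional to $-3\log(-\Omega)$. The last term in (1) is the two-loop correction, and the number 44 comes from the self-interactions of bulk supergravity. The scale $\Lambda$ parametrizes a brane coupling that renormalization forces us to include. That coupling is also the origin of the discrepancy found in ref. [7].

Two ideas come from earlier work. Thin-brane singularities can be traded for higher-dimension brane operators [8, 9]. Also, brane couplings run [10], and von Gersdorff and Hebecker [11] used this to extract two-loop logarithms in the Casimir energy of 5d gauge theories. The main new input needed in supergravity is the brane divergence of the gravity multiplet, which we compute in two independent backgrounds.

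Section 2 describes the action. Section 3 gives the one-loop Kähler potential for general branes, and Section 4 applies it to the ambiguity. We compute the running in Section 5 and the two-loop correction in Section 6. Conventions and the second computation of the divergence are in the appendices.

## 2 Brane-world action and tree-level Kähler potential

The bulk contains minimal 5d supergravity, with background $ds^2=(dx^2+dz^2)/(kz)^2$. The flat theory is the limit $k\to0$. The branes $i=0,\pi$ carry chiral multiplets with kinetic functions $\Omega_i(Q_i,\bar Q_i)$, and possibly vector multiplets. We set superpotentials and brane gauge couplings to zero.

At tree level [5, 7],

$$
\Omega^{(0)}=-\frac{3M^3}{k^3}\left(\frac1{z_0^2}-\frac1{z_\pi^2}\right), \tag{2}
$$

where

$$
z_0^{-2}=k^2(1+k\ell_0),\qquad z_\pi^{-2}=k^2e^{-k(T+\bar T)}(1-k\ell_\pi),\qquad \ell_i=-\frac{\Omega_i}{3M^3}. \tag{3}
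$$

For $k\to0$ this gives $\Omega^{(0)}=-3M^3t$, with $t=2(z_\pi-z_0)=T+\bar T+\ell_0+\ell_\pi$.

Two 5d actions lead to (2). In the off-shell action [4, 5] the branes lie at $z=1/k$ and $z=e^{k(T+\bar T)/2}/k$, and they carry Einstein terms proportional to $\ell_i$. In the Noether action [7] they lie at $z_0$ and $z_\pi$ and carry no Einstein terms.

For $k=0$ and $\Omega_i=|Q_i|^2$, the Noether action has a useful symmetry. An undifferentiated $Q$ appears only in the current

$$
j_\mu=\frac{i}{\sqrt6}\left(\bar Q\partial_\mu Q-Q\partial_\mu\bar Q\right)+\text{fermions},
$$

which sets the boundary value of the graviphoton. A constant shift $Q\to Q+b$ changes $j_\mu$ by a gradient. This is undone by a gauge transformation whose boundary value is $\alpha\propto{\rm Im}(\bar bQ)$. The four-fermion terms are determined by the others through supersymmetry and inherit this property.

The Chern–Simons term does vary, by a boundary term $\alpha F\wedge F$. But $F\propto dj$ on the boundary is quadratic in fluctuations, so the variation is of fifth order in fluctuations. Two-loop vacuum graphs have only cubic and quartic vertices and do not see it.

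In the 4d theory the shift acts as the Heisenberg symmetry of no-scale models [12],

$$
Q\to Q+b,\qquad T\to T+\frac{\bar bQ+\frac12|b|^2}{3M^3}. \tag{4}
$$

Together with the shift of ${\rm Im}\,T$, it leaves $t$ as the only invariant. Through two loops, $\Omega$ is therefore a function of $t$ alone, and we may compute it at $Q=0$.

For $k\neq0$ the brane metric $|dQ|^2/(1\mp k|Q|^2/3M^3)^2$ of ref. [7] is again homogeneous, and $j_\mu$ is its Kähler connection. The isometries now rotate fermions and may be anomalous. In that case we use only their consequence that the one-loop divergences are the same at every constant $Q$.

## 3 One-loop Kähler potential for general branes

We start from the following result of ref. [5]. The superspin-3/2 part of the gravitational superfield is gauge invariant and mixes with no other superspin. It has the same kinetic operator $\mathcal K$ as a transverse traceless graviton $h$, and it gives

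$$
\Omega^{(1)}=\frac12\int\frac{d^4p}{(2\pi)^4}\left(-\frac4{p^2}\right)\log\det\mathcal K(p). \tag{5}
$$

The factor $-4/p^2$ is the superspace trace of the superspin-3/2 projector.

Now add arbitrary local supersymmetric brane operators, treated as perturbations. Their quadratic parts still conserve superspin. All massive Kaluza–Klein (KK) states lie in superspin-3/2 multiplets, so the propagators in the other sectors are rational in $p$, with only massless poles. Loops in those sectors are scaleless and vanish in dimensional regularization. Thus (5) continues to hold, with a modified $\mathcal K$.

Normal derivatives of $h$ on a brane can be eliminated using the bulk equation and the boundary condition [8, 9]. With $a=1/kz$, the general quadratic action is then

$$
S=\frac{M^3}{4}\left[\int dz\,a^3\left(h'^2+p^2h^2\right)+\sum_i a_i^3\,Y_i(p^2)\,h_i^2\right], \tag{6}
$$

where $Y_i$ is a power series in $p^2$. It has no constant term, since the 4d graviton is massless.

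A brane Einstein term gives $Y_i=\ell_ip^2/2a_i$. The next operator is

$$
\delta S=\int d^4x\sqrt g\;\lambda_i\,C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma},\qquad \delta Y_i=\frac{2\lambda_i\,p^4}{M^3a_i^3}, \tag{7}
$$

where $C$ is the Weyl tensor of the induced metric. We used $C^2\simeq2R_{\mu\nu}R^{\mu\nu}=\frac12p^4h^2$ for a transverse traceless mode, up to total derivatives.

The supersymmetric form of this operator is the D-term of $G^\mu G_\mu$, where $G_\mu$ is the Einstein superfield. It agrees with (7) up to the Euler density and an $R^2$ term, neither of which enters (6). Hence $\lambda_i$ can be any real function of $Q_i$. Inserting powers of $\Box$ generates all higher terms in $Y_i$.

The bulk solutions are $z^2I_2(pz)$ and $z^2K_2(pz)$. For branes at $z_0$ and $z_\pi$ the boundary conditions are $h'=Y_0h$ and $h'=-Y_\pi h$. The determinant of these two conditions gives

$$
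\Omega^{(1)}=-\frac1{4\pi^2}\int_0^\infty dp\,p\,\log(1-\rho_0\rho_\pi), \tag{8}
$$

$$
\rho_0=\left.\frac{pI_1-Y_0I_2}{pK_1+Y_0K_2}\right|_{pz_0},\qquad
\rho_\pi=\left.\frac{pK_1-Y_\pi K_2}{pI_1+Y_\pi I_2}\right|_{pz_\pi}.
$$

We have dropped two factors, each of which involves only one brane. After rescaling $p$, they contribute $z_i^{-2}$ times a function of $Q_i$, which renormalizes (2). For $Y_i=0$, eq. (8) is the result of ref. [7]. With Einstein terms and the off-shell brane positions, it is the result of ref. [5].

In flat space,

$$
\rho_0\rho_\pi=r_0r_\pi e^{-2p(z_\pi-z_0)},\qquad r_i=\frac{p-Y_i}{p+Y_i}.
$$

Since $Y_i/p$ is odd in $p$, so is $\log r_i$. The term linear in $p$ is already included in $t$, and we obtain

$$
\rho_0\rho_\pi=\exp\left(-pt-\eta_3p^3-\eta_5p^5-\dots\right). \tag{9}
$$

For branes without Einstein terms, $\eta_3=4(\lambda_0+\lambda_\pi)/M^3$. Expanding the logarithm in (8) gives

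$$
\Omega^{(1)}=\frac{\zeta(3)}{4\pi^2t^2}-\frac{6\zeta(5)\,\eta_3}{\pi^2t^5}-\frac{180\zeta(7)\,\eta_5}{\pi^2t^7}+\frac{630\zeta(7)\,\eta_3^2}{\pi^2t^8}+\dots \tag{10}
$$

## 4 On the origin of the one-loop ambiguity

A boundary condition can be transported along $z$ without changing the bulk solution that it selects, and hence without changing (8). Ref. [5] used this to relate brane displacements to the leading matter effects. Keeping further orders lets us compare the two actions of Section 2.

The function $u=z^{-3}h'/h$ obeys

$$
u'=p^2z^{-3}-z^3u^2. \tag{11}
$$

The off-shell action imposes $u=k^3\ell_0p^2/2$ at $z=1/k$. Write $u=u_2p^2+u_4p^4+\dots$. Then $u_2=\frac12(z_0^{-2}-z^{-2})$, which vanishes exactly at the Noether position $z_0$. At the next order,

$$
u_4(z_0)=\int_{z_0}^{1/k}dz\,z^3u_2^2=\frac{f(1+k\ell_0)}{16},\qquad f(w)=w^2-4w+3+2\log w .
$$

The second brane works in the same way. Comparison with (7) shows that the off-shell branes act as Noether branes with the additional couplings

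$$
\lambda_0=\frac{M^3}{32k^3}f(1+k\ell_0),\qquad \lambda_\pi=-\frac{M^3}{32k^3}f(1-k\ell_\pi). \tag{12}
$$

Iterating (11) gives the higher-derivative couplings. Since $f(1+x)=\frac23x^3+O(x^4)$, both expressions start as $\lambda_i=M^3\ell_i^3/48$. This explains why the two formulations agree through second order in the sources.

In flat space the whole series can be written down. The off-shell amplitude is

$$
r_i=\frac{1-\ell_ip/2}{1+\ell_ip/2},
$$

so $\eta_n=\frac2n\sum_i(\ell_i/2)^n$ for odd $n\ge3$. The Noether action has all $\eta_n=0$. From (10),

$$
\Omega^{(1)}_{\text{off-shell}}-\Omega^{(1)}_{\rm Noether}=\frac{\zeta(5)\,(\Omega_0^3+\Omega_\pi^3)}{54\pi^2M^9t^5}+O(\ell^5/t^7). \tag{13}
$$

The two calculations thus describe theories that already differ in their bosonic actions. Once the graviton kernels $Y_i$ are specified, supersymmetry leaves no further freedom in $\Omega^{(1)}$.

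One might try to choose $\lambda_i=0$ once and for all. The next section shows that this is possible only at a single scale.

## 5 Running of the brane Weyl term

### Heat kernel on the orbifold

There are no one-loop logarithmic divergences in a 5d bulk, but there are some on the fixed planes. Let $\Sigma$ be a fixed plane of the reflection $\sigma$, with normal index $n$ and tangent indices $a,b$.

Consider an operator $D=-\nabla^2-\mathcal E$ that commutes with $\sigma$. Let $W_{MN}=[\nabla_M,\nabla_N]$ be the bundle curvature, and let $\chi$ be the parity matrix of the fields. The brane term of order $s^0$ in ${\rm Tr}\,\frac{1+\sigma}2e^{-sD}$ is

$$
\frac1{16\pi^2}\cdot\frac14\int_\Sigma B,\qquad
B={\rm tr}\,\chi\left[\frac12\mathcal E^2+\frac14\nabla_n^2\mathcal E+\frac1{12}W_{ab}W_{ab}+\mathcal I\right]. \tag{14}
$$

Here $\mathcal I$ is a curvature invariant that is the same for every field. We omit total derivatives and products of $\mathcal E$ with the Ricci tensor, which will not contribute.

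Eq. (14) is the specialization of the heat coefficient $a_5$ of ref. [13] to an orbifold. It also follows directly. The only other invariant allowed by dimension and symmetry is ${\rm tr}\,\chi W_{an}W_{an}$, and this vanishes because $W_{an}$ anticommutes with $\chi$. Product spaces fix the coefficients $\frac12$ and $\frac1{12}$ to their 4d values. They also fix the prefactor $\frac14$, since on a circle each fixed point contributes $\frac12$ to ${\rm Tr}\,\sigma e^{s\partial_y^2}$. Finally, for $\mathcal E=\frac12\mathcal E''y^2$ first-order perturbation theory gives

$$
s\int dy\,\mathcal E(y)\,\frac{e^{-y^2/s}}{\sqrt{4\pi s}}=\frac12\cdot\frac{s^2}{4}\,\mathcal E'',
$$

which fixes the remaining coefficient.

Fermions drop out. The reflection acts as $\psi\to\gamma_n\psi$, $\bar\psi\to-\bar\psi\gamma_n$, so it anticommutes with the gauge-fixed Dirac operators $\mathcal D$ of the gravitino and its ghosts. Therefore ${\rm Tr}\,\sigma e^{-s\mathcal D^2}$ is an index. It is unchanged by smooth deformations of the background and contributes only topological terms. Boundary anomalies of 5d scalars and spinors are studied in ref. [14].

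### The gravity multiplet

Take $k=0$ and a Ricci-flat background that is symmetric under $\sigma$. Such a background is on shell, so the divergence is gauge independent. On $\Sigma$ define

$$
E_{ab}=R_{anbn},\qquad \mathcal R=R_{abcd}R_{abcd}.
$$

The extrinsic curvature and $R_{abcn}$ vanish there. By the Gauss equation the induced Ricci tensor is $-E_{ab}$, which is traceless. The induced Weyl square and Euler density are therefore

$$
C^2=\mathcal R-2E^2,\qquad \mathcal G=\mathcal R-4E^2. \tag{15}
$$

It is essential to keep $E_{ab}\ne0$, as it is for a KK graviton. A product background cannot separate $C^2$ from $\mathcal G$.

In de Donder gauge the graviton is a symmetric tensor with $(\mathcal Eh)_{MN}=2R_{MPNQ}h_{PQ}$. Its ghosts count as $-2$ vectors with $\mathcal E=0$. The graviphoton and its two scalar ghosts have parity opposite to the geometric one, so in (14) they count as $-1$ vector and $+2$ scalars. The traces are as follows.

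| Field | Weight | ${\rm tr}\,\chi$ | ${\rm tr}\,\chi W_{ab}W_{ab}$ | ${\rm tr}\,\chi\mathcal E^2$ |
|---|---|---|---|---|
| symmetric tensor | $1$ | $7$ | $-5\mathcal R$ | $3\mathcal R+4E^2$ |
| vector | $-3$ | $3$ | $-\mathcal R$ | $0$ |
| scalar | $2$ | $1$ | $0$ | $0$ |

To obtain the fourth column, note that $W_{ab}$ rotates only tangent indices. It gives $-\mathcal R$ on a 4d vector and $-6\mathcal R$ on a 4d symmetric tensor, and $h_{an}$ is odd.

For the last column, $\frac12\mathcal E$ acts as

$$
h_{ab}\to R_{acbd}h_{cd}+E_{ab}h_{nn},\qquad h_{nn}\to E_{ab}h_{ab},\qquad h_{an}\to-E_{ab}h_{bn}.
$$

Its square has trace $\frac34\mathcal R+2E^2$ on the even components and $E^2$ on the odd ones.

The invariant $\mathcal I$ cancels, because $7-9+2=0$. The term ${\rm tr}\,\chi\nabla_n^2\mathcal E$ vanishes, because it is a contraction of $\nabla_n^2R_{MNPQ}$ with the metric and the normal, and so reduces to derivatives of the Ricci tensor. What remains is

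$$
B=\frac12(3\mathcal R+4E^2)+\frac1{12}(-5+3)\mathcal R=\frac43\mathcal R+2E^2=\frac{11}3C^2-\frac73\mathcal G. \tag{16}
$$

Each brane thus receives $\frac14B=\frac{11}{12}C^2-\frac7{12}\mathcal G$.

There are two checks. First, for $E_{ab}=0$, $B$ must equal the 4d anomaly of the even bosons minus that of the odd ones. The even bosons are a graviton and two scalars, and the odd ones are two vectors. The known coefficients [15] give $(212+2+2\cdot13)\mathcal R/180=\frac43\mathcal R$, as required.

Second, Appendix B repeats the calculation in a graviphoton background and again finds $11/12$. This tests the $E^2$ term as well as the supersymmetry of the divergence.

### Beta function

Brane chiral and vector multiplets add the usual $1/24$ and $1/8$ [16]. The one-loop action $-\frac12\int\frac{ds}s{\rm Tr}\,e^{-sD}$ then contains $-\frac{c_i}{16\pi^2}\log(\mu/p)\int C^2$. Independence of the renormalization scale $\mu$ requires

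$$
\mu\frac{d\lambda_i}{d\mu}=\frac{c_i}{16\pi^2},\qquad c_i=\frac{11}{12}+\frac{N_{\chi,i}}{24}+\frac{N_{V,i}}8. \tag{17}
$$

The same coefficient applies for $k\neq0$. The divergences are polynomial in $k$, so their four-derivative part is independent of $k$. Terms with fewer derivatives renormalize the parameters in (2).

## 6 Two-loop corrections to the Kähler potential

### Flat space

By Section 2 we may set $Q=0$. We use dimensional regularization and count $\lambda_i$ as a one-loop quantity.

The two-loop graphs are proportional to $1/M^3$. By dimensional analysis, their renormalized sum has the form

$$
\Omega_{\rm graphs}=\frac{g(\mu t)}{M^3t^5}. \tag{18}
$$

No infrared scale can appear here. The 4d zero-mode theory has neither masses nor a potential, so its loops start at four derivatives and do not renormalize the Kähler potential.

The $\mu$ dependence of (18) must cancel against that of the one-loop counterterms inserted in one-loop graphs. Overall divergences are local, have the form (2), and cannot multiply $t^{-5}$.

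The one-loop divergences are independent of $M$, so they are brane operators of dimension four. By Section 3, the only such operator that affects $\Omega^{(1)}$ is (7). The Euler density does not, since it is a total derivative at quadratic order in any dimension. From (10), the relevant insertion is

$$
\Omega_{\rm insertion}=-\frac{24\zeta(5)}{\pi^2M^3t^5}\,\big(\lambda_0(\mu)+\lambda_\pi(\mu)\big). \tag{19}
$$

The sum of (18) and (19) is independent of $\mu$. Using (17), this gives

$$
\mu\frac{\partial g}{\partial\mu}=\frac{3\zeta(5)}{2\pi^4}(c_0+c_\pi),\qquad c_0+c_\pi=\frac N{24},\qquad N=44+N_\chi+3N_V. \tag{20}
$$

Hence $g=\frac{\zeta(5)N}{16\pi^4}\log(\mu t)+g_0$. The constant $g_0$ depends on the scheme and occurs only together with $\lambda_0+\lambda_\pi$. We define the invariant scale $\Lambda$ by

$$
\frac{\zeta(5)N}{16\pi^4}\log\frac\Lambda\mu=g_0-\frac{24\zeta(5)}{\pi^2}\big(\lambda_0(\mu)+\lambda_\pi(\mu)\big).
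$$

This establishes eq. (1).

Evaluating $g_0$ would only relate $\Lambda$ to the free parameter $\lambda_0+\lambda_\pi$ in a chosen scheme. Eq. (1) therefore contains everything that the effective theory predicts at this order. A $Q$-dependent part of $\lambda_i$, such as (12), breaks the symmetry (4) and adds the corresponding term (19).

The same argument gives the leading logarithm at three loops. It is obtained by applying the one-loop renormalization group twice to $\Omega^{(1)}$. One application generates $\eta_3=-N\log(\Lambda t)/(96\pi^2M^3)$. Two applications could also generate a new coefficient in (9) of order $M^{-6}$. By dimensional analysis it would multiply $p^6$, but only odd powers occur in (9). The $\eta_3^2$ term of (10) is thus the only source, and

$$
\Omega^{(3)}=\frac{35\,\zeta(7)\,N^2}{512\,\pi^6M^6t^8}\left[\log^2(\Lambda t)+O(\log\Lambda t)\right]. \tag{21}
$$

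### Soft masses

Put the observable sector at $i=0$ and take vanishing matter expectation values. Write $\Omega=-3M^3t+\Delta(t)$. The observable wave function is $Z=1-\Delta'/3M^3$, and the scalar mass is $m^2=-[\log Z]_D$.

Let $F_T$ and $F_\pi$ be the auxiliary fields of the radion and the hidden sector. Keeping the logarithmic two-loop terms, we find

$$
m^2=-\frac{2\zeta(3)}{\pi^2}\left(1+\frac{35}4\epsilon\right)\frac{|F_T|^2}{M^3t^5}-\frac{\zeta(3)}{6\pi^2}\,(1+5\epsilon)\,\frac{|F_\pi|^2}{M^6t^4}, \tag{22}
$$

$$
\epsilon=\frac{\zeta(5)\,N}{4\pi^2\zeta(3)}\,\frac{\log(\Lambda t)}{(Mt)^3}.
$$

At $\epsilon=0$ these are the known radion-mediated and brane-to-brane masses [2–4]. Since $N\ge44$, the two-loop logarithm makes both more tachyonic for $\Lambda t\gg1$, whatever the brane matter content. The MSSM fields alone give $N=129$ and $\epsilon\approx2.8\log(\Lambda t)/(Mt)^3$.

### Warped space

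Let $x_i=pz_i$ and

$$
\rho=\frac{I_1(x_0)K_1(x_\pi)}{K_1(x_0)I_1(x_\pi)}.
$$

The identity $I_1K_2+I_2K_1=1/x$ gives the first-order effect of (7) on (8),

$$
\delta\log\rho_i=-\frac{2\lambda_ik^3}{M^3}\,\frac{x_i^2}{I_1(x_i)K_1(x_i)}.
$$

Write the solution of (17) as $\lambda_i=\frac{c_i}{16\pi^2}\log(\mu/\Lambda_i)$. The physical momentum on brane $i$ is $kx_i$. Requiring $\mu$ independence as before, with $z_i$, $k$ and $M$ renormalized, we obtain

$$
\Omega^{(2)}=\frac{k^3}{32\pi^4M^3}\sum_ic_i\int_0^\infty dp\,\frac{p\,\rho}{1-\rho}\,\frac{x_i^2}{I_1(x_i)K_1(x_i)}\,\log\frac{\Lambda_i}{kx_i}\;+\;\Omega^{(2)}_{\rm rem}. \tag{23}
$$

The remainder is independent of $\Lambda_i$, and we have not computed it. For $k\to0$ the integral reproduces the logarithm in (1).

At $Q=0$, brane matter contributes nothing to the remainder. Graphs with a matter tadpole are scaleless and vanish. The remaining graph is a matter loop closed by one bulk propagator.

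For free multiplets that loop is the superconformal two-point function of the supercurrent. Its non-local part is purely superspin 3/2 and proportional to $c^{\rm matter}_ip^4\log p^2$ [16]. It therefore enters (6) through the replacement

$$
\lambda_i\to\lambda_i+\frac{c_i^{\rm matter}}{16\pi^2}\log\frac{kx_i}\mu,
$$

with the local constant absorbed in $\lambda_i$. This is exactly the matter part of the integral in (23), which is thus valid at any warping and beyond logarithmic accuracy.

Holography tests the sign and normalization of (23). For $z_0\ll z_\pi$ we have

$$
\frac{I_1(x_0)}{K_1(x_0)}=\frac12x_0^2-\frac14x_0^4\log x_0+O(x_0^4).
$$

The one-loop result (8) with $Y_i=0$ therefore contains the term

$$
\frac1{16\pi^2}\log\frac{z_\pi}{z_0}\int_0^\infty dp\,p\,x_0^4\,\frac{K_1(x_\pi)}{I_1(x_\pi)}.
$$

In the dual description this is a graviton loop with one insertion of the CFT polarization. The $i=0$ term of (23) has the same form, and the two agree for $c_0=2\pi^2M^3/k^3$. This is precisely the holographic central charge $\pi/(8G_5k^3)$ [17], with $16\pi G_5=M^{-3}$ on the interval.

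## 7 Conclusions

At one loop, each brane affects the Kähler potential through its position and a single function $Y_i(p^2)$. The on-shell and off-shell actions correspond to different functions, and the first difference is the Weyl-squared coupling (12).

This coupling runs with the coefficient (17), even on an empty brane. In flat space its running determines the two-loop Kähler potential (1), the leading three-loop logarithm (21), and the corrected soft masses (22). In warped space it gives (23).

The scale $\Lambda$ has to be supplied by a UV completion. In the warped case, the non-logarithmic two-loop term from bulk self-interactions remains to be computed. We have also left out bulk vector multiplets and hypermultiplets, which bring their own running brane operators.

## Appendix A Notation and conventions

We work in Euclidean signature, with positive curvature on spheres. Capital indices are five-dimensional. The bulk Einstein term has coefficient $M^3/2$ on the covering circle of length $2\pi R$.

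We normalize $\Omega$ as in ref. [5], so that it equals $-3M_{\rm Pl}^2$ in the vacuum and $T+\bar T=2\pi R$ in the absence of brane terms. To convert to ref. [7], divide $\Omega$ by $-6\pi RM^3$ and $T$ by $\pi R$. The central charge of a real scalar is $c=1/120$.

## Appendix B Brane divergence in a graviphoton background

**Supersymmetric counterterm.** Normalize the graviphoton canonically. On $\Sigma$, a linearized solution satisfies

$$
F_{ab}=0,\qquad F_{na}=v_a,\qquad \partial\cdot v=0,\qquad \partial_nF_{ab}=\partial_av_b-\partial_bv_a,\qquad \partial_n^2F_{na}=-\Box v_a .
$$

Up to total derivatives, the only quadratic invariant with two derivatives is $X=\partial_av_b\partial_av_b$.

The operator $\lambda C^2$ shifts the mass of the graviton mode $\cos my$ by $\delta m^2=4\lambda m^4/(\pi RM^3)$. An operator $\xi X$ shifts that of the graviphoton mode $\sin my$ by $-2\xi m^4/(\pi R)$. Supersymmetry equates the two shifts, so $\xi=-2\lambda/M^3$. In units $M^3=4$, eq. (16) thus predicts

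$$
B=-\frac{11}6X. \tag{B.1}
$$

**Fluctuation operator.** The bosonic action is

$$
S=\int\sqrt g\left(-2R+\frac14F^2\right)+\frac{i}{12\sqrt6}\int\epsilon_{MNPQR}A_MF_{NP}F_{QR}.
$$

Let $h_{MN}$ and $a_M$ be the fluctuations, in de Donder and Lorenz gauge. The field-space metric is $h_{MN}^2-\frac12h^2+a_M^2$, where $h$ now denotes the trace. Its inverse on tensors is $\delta_{M(P}\delta_{Q)N}-\frac13\delta_{MN}\delta_{PQ}$.

The operator takes the form

$$
D=-\nabla^2+2\mathcal N_M\nabla_M+(\nabla\cdot\mathcal N)+U,
$$

with $\mathcal N_M$ antisymmetric and $U$ symmetric. The connection in (14) is shifted by $-\mathcal N_M$, and $\mathcal E=-U-\mathcal N_M\mathcal N_M$.

At first order in $F$, the blocks that map into $a_P$ are

$$
(\mathcal N_Mh)_P=-\tfrac12\kappa_{MP}^{AB}h_{AB},\qquad
(\mathcal N_Ma)_P=\tfrac{i}{2\sqrt6}\epsilon_{PMNQR}\,a_NF_{QR},\qquad
(U_1h)_P=\tfrac12h_{AB}\nabla_AF_{BP},
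$$

$$
\kappa_{MP}^{AB}=-\delta_M^{(A}F^{B)}{}_P+\delta_P^{(A}F^{B)}{}_M+\tfrac12\delta^{AB}F_{MP}.
$$

Put $H_{MN}=F_{MP}F_{NP}$, so that Einstein's equation reads $R_{MN}=\frac14(H_{MN}-\frac16\delta_{MN}F^2)$. The remaining graviton potential $U_2$ is given by

$$
\begin{aligned}
\tfrac12\langle h,U_2h\rangle={}&-R_{MPNQ}h_{MN}h_{PQ}-R_{MN}h_{MP}h_{NP}+hR_{MN}h_{MN}+\tfrac12R\left(h_{MN}^2-\tfrac12h^2\right)\\
&+\tfrac14\left[2H_{MN}h_{MP}h_{NP}+F_{MN}F_{PQ}h_{MP}h_{NQ}-hH_{MN}h_{MN}+\left(\tfrac18h^2-\tfrac14h_{MN}^2\right)F^2\right].
\end{aligned}
$$

The mixing between the two kinds of ghosts is triangular and does not affect the determinant.

**Traces.** Let $s_a=1$ and $s_n=-1$. Then $\chi=s_As_B$ on $h_{AB}$ and $\chi=-s_P$ on $a_P$. Define $F_\parallel^2=F_{ab}F_{ab}$ and $F_\perp^2=F_{na}F_{na}$. On $\Sigma$, up to total derivatives,

$$
\partial_n^2F_\parallel^2=4X,\qquad \partial_n^2F_\perp^2=2X.
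$$

The Ricci terms of the graviphoton and the ghosts are proportional to $R-2R_{nn}=\frac18(F_\parallel^2-2F_\perp^2)$. Its second normal derivative vanishes, so they drop out.

For fixed $M\ne P$, contraction with the inverse field-space metric gives

$$
\kappa_{MP}\cdot\kappa_{MP}=\tfrac76F_{MP}^2+\tfrac12\sum_{B\ne M,P}\left(F_{BP}^2+F_{BM}^2\right).
$$

Inserting $\chi$ on the tensor indices multiplies the two terms in the sum by $s_Ms_B$ and $s_Ps_B$ respectively. We then find

$$
{\rm tr}\,\chi U_2=\tfrac1{12}\left(F_\parallel^2+8F_\perp^2\right)+\tfrac1{24}\left(17F_\parallel^2-14F_\perp^2\right),
$$

$$
{\rm tr}\,\chi\,\mathcal N_M\mathcal N_M=\left(\tfrac14F_\parallel^2+\tfrac16F_\perp^2\right)-\left(\tfrac16F_\parallel^2+F_\perp^2\right).
$$

The two terms in the first trace come from the two lines of $U_2$. Those in the second come from the mixing and from the Chern–Simons term.

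There are four contributions to (14).

1. The ordinary derivatives in $\frac14\nabla_n^2\mathcal E$ give $-\frac14\left(\frac{10}3-\frac43\right)X=-\frac12X$.

2. The connection in the same term gives ${\rm tr}\,\chi\,\mathcal N_n\partial_nU_1=\left(\frac12+\frac14\right)v\cdot\Box v\simeq-\frac34X$. The two pieces come from $h_{nn}$ and $h_{ab}$.

3. The term $\frac12{\rm tr}\,\chi U_1^2$ gives $\frac18X$ from $a_n$ and $-\frac58X$ from $a_b$, for a total of $-\frac12X$.

4. For a wave along $x^1$ with $v_1=0$, we have $\sum_{b\ne1}{\rm tr}\,\chi\,\mathcal N_b\mathcal N_b=\left(\frac16-\frac23\right)v^2$, from the mixing and the Chern–Simons term. Hence $\frac1{12}{\rm tr}\,\chi W_{ab}W_{ab}=-\frac1{12}X$.

The sum is

$$
B=-\left(\frac12+\frac34+\frac12+\frac1{12}\right)X=-\frac{11}6X,
$$

in agreement with (B.1).
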